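\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\varepsilon}
\newcommand{\LP}{\mathrm{LP}}
\title{Lower bounds for the linear programming hierarchy for linear codes via an uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Coregliano, Jeronimo and Jones extended Delsarte's linear program to a
hierarchy of programs bounding the size of binary linear codes of length $n$.
The hierarchy is exact at level $n$. We show that for every relative distance
$0<\delta<1/2$ all its levels up to $c(\delta)n$ remain exponentially above
the Gilbert--Varshamov bound. At distance $(1-\e)/2$ the rate they give is
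$\Omega(\e^2\sqrt{\log(1/\e)})$, while the Gilbert--Varshamov rate has order
$\e^2$. Thus, if random linear codes have optimal rate, this hierarchy needs a
linear level to prove it.

The proof shows that every solution of the dual program defines a random walk
which escapes from small sets. It uses an uncertainty principle for Hamming
balls and the lattice of subspaces. No orthogonal polynomials are involved.
\end{abstract}

\section{Introduction}
This paper studies how far linear programming can go in bounding the size of a
binary linear code with a given minimal distance.

A random linear code of relative distance $\delta$ can have rate $1-H(\delta)$,
where $H$ is the binary entropy function. This is the Gilbert--Varshamov bound,
and it is a central open problem whether it is optimal. The classical upper
bounds of McEliece, Rodemich, Rumsey and Welch \cite{mrrw} come from Delsarte's
linear program \cite{dels}. They were recently improved \cite{oai,ag}, and the
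asymptotic value of the program was then determined \cite{salmon}. That value
has long been known to exceed $1-H(\delta)$ \cite{sam}, so Delsarte's program
cannot settle the problem.

For linear codes there is more to work with. Navon and Samorodnitsky
\cite{ns}, following Friedman and Tillich \cite{ft}, explained the first linear
programming bound by a covering property of the dual code. Delsarte's program,
however, makes no use of linearity. The hierarchy of Coregliano, Jeronimo and
Jones \cite{cjj} does. Its level $\ell$ examines $\ell$ codewords together with
all their linear combinations. Level $1$ is Delsarte's program, and level $n$
gives the exact size of the best linear code \cite{cjj2}. This raised the hope
that low levels would close the gap, or come arbitrarily near to closing it. To
our knowledge, nothing ruled out that the bounds given by constant levels
converge to $1-H(\delta)$ as the level grows.

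We rule this out at every distance, and for all levels up to a constant
fraction of $n$. The result concerns the method. We do not obtain a new bound on
codes, and the optimality of the Gilbert--Varshamov bound remains open.

We now give the definitions and state the results. Logarithms are binary unless
written $\ln$.

Let $B\subseteq\F_2^n$ be a set of {\it forbidden words}, with $0\in B$. A binary
matrix $X$ with $n$ columns is {\it $B$-free} if no nonzero vector of its row
space lies in $B$. Level $\ell$ of the hierarchy is the following program in a
real function $f$ on $\F_2^{\ell\times n}$:
\[
\LP_\ell(B)=\max\Big\{\sum_X f(X):\ f(0)=1,\ f\ge0,\ \widehat f\ge0,\
f(X)=0\mbox{ unless $X$ is $B$-free}\Big\}.
\]
If $C$ is a linear code with $C\cap B=\{0\}$, the characteristic function of
$C^\ell$ is feasible. Hence $|C|\le\LP_\ell(B)^{1/\ell}$. For codes of relative
distance $\delta$ we take $B_\delta=\{x:|x|<\delta n\}$, and the resulting bound
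on the rate is
\[
R_\ell(n,\delta)=\frac1{\ell n}\log\LP_\ell(B_\delta).
\]
Averaging over permutations of the columns turns this program into the
Krawtchouk program for linear codes of \cite{cjj}, without changing its value.

We also need to measure how well a function with few significant Fourier
coefficients can concentrate on a set. For $1\le q\le2$ and a nonnegative
function $w$ on a Hamming cube, put
\[
\rho_q(w)=\max_{F\ne0}\frac{\E\,wF^2}{\|\widehat F\|_q^2},
\qquad\qquad \rho_q(B)=\rho_q(1_B).
\]
Here $F$ is real, the expectation is over the uniform distribution, and norms
of Fourier coefficients are taken in the counting measure. Note that
$\rho_1(B)$ is the density of $B$.

Throughout the paper $1<p<2$ is a parameter, and $q\in(p,2)$ is determined by
\begin{equation}\label{eq:q}
\frac1q=\frac12+\frac{(2-p)^2}{2p},\qquad\mbox{equivalently}\qquad
\frac1p-\frac1q=\Big(1-\frac1p\Big)\Big(1-\frac p2\Big).
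\end{equation}

The following claim holds for an arbitrary forbidden set.

\begin{proposition}\label{pro:main}
For all $n,\ell\ge1$ and all $B\subseteq\F_2^n$ containing $0$,
\begin{equation}\label{eq:N}
\LP_\ell(B)^{1/\ell}\ \ge\ N,\qquad\mbox{where}\quad
N=\big(32^\ell\,(8n)^4\,\rho_q(B)\big)^{-1/(2-p)}.
\end{equation}
\end{proposition}

As $p$ tends to $1$ this becomes, up to the factor $32^\ell(8n)^4$, the
Gilbert--Varshamov bound $2^n/|B|$. The gain comes from taking $p>1$.

Proposition~\ref{pro:main} is a consequence of an isoperimetric statement about
the dual program. For a nonnegative function $K$ on a finite-dimensional binary
vector space, write
\[
K(Q_1,Q_2)=\sum_{Y,Y'}K(Y+Y')Q_1(Y)Q_2(Y'),\qquad
\lambda(K)=\max_{Q\ge0,\ \|Q\|_p=1}K(Q,Q).
\]

\begin{proposition}\label{pro:expand}
Let $N$ be as in (\ref{eq:N}). Let $P$ be a function on $\F_2^{\ell\times n}$
such that $\widehat P\ge0$, and $P(X)\le0$ for every nonzero $B$-free $X$. Then
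\[
P(0)\ge N^\ell\,\lambda(\widehat P).
\]
\end{proposition}

To see the meaning of this, take a random step in $\F_2^{\ell\times n}$
distributed according to $\widehat P/P(0)$. Started at a uniform point of a set
$S$, the step remains in $S$ with probability at most $N^{-\ell}|S|^{2/p-1}$.

It remains to estimate $\rho_q$ for Hamming balls. Let
\[
C_q(\e)=\max_{0\le s\le1}\frac{1+2\e s+s^2}{(1+s^q)^{2/q}}.
\]

\begin{lemma}\label{lem:ball}
For $0<\delta<1/2$ we have
$\rho_q(B_\delta)\le\big(2^{H(\delta)-1}\,C_q(1-2\delta)\big)^n$.
\end{lemma}

Substituting this in Proposition~\ref{pro:main} gives an explicit bound, valid
for all lengths and levels.

\begin{corollary}\label{cor:rate}
For all $n,\ell\ge1$, $0<\delta<1/2$ and $1<p<2$,
\[
R_\ell(n,\delta)\ \ge\ \frac1{2-p}\left(1-H(\delta)-\log C_q(1-2\delta)
-\frac{5\ell+4\log(8n)}n\right).
\]
\end{corollary}

Two choices of $p$ lead to the main result.

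\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}
\item[(i)] For every $0<\delta<1/2$ there is $c>0$ such that, for all
sufficiently large $n$ and all $1\le\ell\le cn$,
\[
R_\ell(n,\delta)\ge1-H(\delta)+c.
\]
\item[(ii)] For every sufficiently small $\e>0$, all sufficiently large $n$ and
all $1\le\ell\le\e^2n/100$,
\[
R_\ell\Big(n,\frac{1-\e}2\Big)\ge\frac1{10}\,\e^2\sqrt{\ln(1/\e)}.
\]
\end{enumerate}
\end{theorem}

At distance $(1-\e)/2$ the Gilbert--Varshamov rate is
$(1+o(1))\e^2/(2\ln2)$, and the first linear programming bound is
$\Theta(\e^2\log(1/\e))$. By part (ii), levels up to $\e^2n/100$ cannot even
prove that the former has the right order of magnitude. Since level $n$ is
exact, part (i) leaves two possibilities at each distance. Either linear codes
beat the Gilbert--Varshamov bound exponentially, or the level needed to
determine their rate is $\Theta(n)$.

\medskip
\noindent{\bf Summing up}

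The difficulty is that a lower bound must gain an exponential factor in each of
the $\ell$ rows, while the number of constraints on the rows is $2^\ell-1$.

We work with a dual solution $P$. Let $Q$ attain $\lambda(\widehat P)$, and let
$F$ be the function with Fourier coefficients $Q$. Then
$\E PF^2=\lambda(\widehat P)>0$. Since $P$ is nonpositive on nonzero $B$-free
matrices, this positive value has to come from matrices in which some
combination of the rows is forbidden. We sort these by the subspace $V$ spanned
by the forbidden combinations. The uncertainty principle makes the contribution
of $V$ exponentially small in $n\dim V$, unless setting all the combinations in
$V$ to zero multiplies $\lambda$ by $N^{\dim V}$. So this last event occurs for
some $V$, and we continue with fewer rows. When no rows are left, $\lambda$
equals $P(0)$ and has grown by a factor of $N^\ell$.

\medskip
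\noindent{\bf Related work}
\begin{enumerate}
\item
For $\ell=1$, Samorodnitsky \cite{sam} proved a lower bound exceeding
$1-H(\delta)$. Navon and Samorodnitsky \cite{ns05} obtained the order
$\e^2\log(1/\e)$, and Salmon \cite{salmon} found the exact rate. At that level
these results are stronger than ours. Padding with zero rows shows
$\LP_\ell\ge\LP_1$, but after taking the $\ell$-th root this falls below the
Gilbert--Varshamov bound at a constant level. We know of no earlier lower bound,
uniform in $\ell$, other than the one given by actual codes.
\item
The hierarchy is from \cite{cjj}. Loyfer and Linial \cite{ll} independently
introduced a closely related one. Dual solutions for higher levels, at the
strength of the first linear programming bound, are constructed in \cite{cjjll}.
M\"obius inversion over subspaces, which we use, also underlies the completeness
proof in \cite{cjj2}.
\item
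Testing against a nonnegative extremal function of a quadratic form is taken
from the arguments of \cite{ft,ns}. There it produces an upper bound on codes,
while here it serves to refute dual solutions. Lemma~\ref{lem:ball} is a simple
member of the family of uncertainty principles on the cube studied by
Polyanskiy and Samorodnitsky \cite{ps}, and its proof is Bonami's tensorization
argument \cite{bon}. The quantity $\rho_q(B)$ is a Fourier restriction constant,
as in \cite{tomas}.
\end{enumerate}

\noindent{\bf Extensions and ramifications}
\begin{enumerate}
\item
Theorem~\ref{thm:main} also holds for the hierarchy for balanced codes, in which
the words of weight above $(1-\delta)n$ are forbidden as well. Indeed, $\rho_q$
is subadditive and translation invariant, so forbidding the antipodal ball at
most doubles it.
\item
For other forbidden sets the true answer is known, and
Proposition~\ref{pro:main} gives an unconditional gap. Fix $0<\kappa<1/25$, and
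let $B$ consist of $0$ and of each other word independently with probability
$\mu=2^{-\kappa n}$. The following statements hold with probability tending to
one.

A subspace of dimension $k$ meets $B$ only at $0$ with probability at most
$e^{-\mu(2^k-1)}$, and there are at most $2^{n^2}$ subspaces of this dimension.
So the best code has rate at most $\kappa+o(1)$.

On the other hand, by Hoeffding's inequality $w=1_B-\mu$ satisfies
$\|\widehat w\|_\infty\le2^{-n/3}$. Convolution with $\widehat w$ has norm at
most $2^{-n/3}$ from $\ell^1$ to $\ell^\infty$, and at most $1$ on $\ell^2$. The
Riesz--Thorin theorem gives $\rho_q(B)\le\mu+2^{-(n/3)(2/q-1)}$, which is at
most $2\mu$ when $2-p=\sqrt{6\kappa}$. Hence, for large $n$, every level up to
$\kappa n/10$ gives a rate of at least $\sqrt\kappa/5$.
\item
Two questions are left open. First, we expect that $\sqrt{\ln(1/\e)}$ in
Theorem~\ref{thm:main} can be replaced by $\ln(1/\e)$, but we have not proved
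this. Second, the hierarchy of \cite{ll} also requires partial Fourier
transforms to be nonnegative. Our argument does not cover these additional
constraints, nor semidefinite hierarchies.
\end{enumerate}

\section{The proofs}
\subsection{Fourier analysis on matrices}
\label{subsec:fourier}
The characters of $\F_2^{j\times n}$ are
$W_Y(X)=(-1)^{\sum_{a,i}X_{ai}Y_{ai}}$. We write $\widehat F(Y)=\E FW_Y$, so that
$F=\sum_Y\widehat F(Y)W_Y$ and $\E F^2=\|\widehat F\|_2^2$. If $K=\widehat P$,
then
\begin{equation}\label{eq:form}
\E\,PF_1F_2=K(\widehat{F_1},\widehat{F_2}).
\end{equation}
For $K\ge0$ and arbitrary real $Q_1,Q_2$ we have
\begin{equation}\label{eq:bilinear}
|K(Q_1,Q_2)|\le2\lambda(K)\,\|Q_1\|_p\|Q_2\|_p.
\end{equation}
Indeed, we may assume that $Q_1$ and $Q_2$ are nonnegative and of norm one. Then
$2K(Q_1,Q_2)\le K(Q_1+Q_2,Q_1+Q_2)\le4\lambda(K)$.

For $u\in\F_2^j$ let $uX\in\F_2^n$ be the corresponding combination of the rows
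of $X$. Let $V\le\F_2^j$ be a subspace of dimension $r$, and let $\Gamma_V$ be
the group of the $2^{rn}$ matrices all of whose columns lie in $V$. If
$v_1,\dots,v_r$ is a basis of $V$, the characters $W_Y$ with $Y\in\Gamma_V$ are
exactly the characters of the tuple $(v_1X,\dots,v_rX)$. This tuple is uniform
in $(\F_2^n)^r$ when $X$ is uniform. In particular, a function depends only on
the words $uX$, $u\in V$, if and only if its Fourier transform is supported on
$\Gamma_V$.

For a function $K$ and a coset $c$ of $\Gamma_V$, put
\[
K_V(c)=\sum_{Y\in c}K(Y).
\]
If $K=\widehat P$, then $K_V$ is the Fourier transform of the restriction of $P$
to the subgroup $\{X: uX=0\mbox{ for all }u\in V\}$. An invertible row operation
identifies this subgroup with $\F_2^{(j-r)\times n}$. The identification
preserves row spaces, and hence preserves the property of being $B$-free.

Finally, $\rho_q$ is submultiplicative. For nonnegative functions $w_1,w_2$ on
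two cubes,
\begin{equation}\label{eq:tensor}
\rho_q(w_1\otimes w_2)\le\rho_q(w_1)\,\rho_q(w_2).
\end{equation}
To see this, expand $F(x_1,x_2)=\sum_yF_y(x_2)W_y(x_1)$. By the definition of
$\rho_q(w_1)$, and then by Minkowski's inequality with exponent $2/q\ge1$,
\begin{align*}
\E\,(w_1\otimes w_2)F^2
&\le\rho_q(w_1)\,\E\,w_2\Big(\sum_y|F_y|^q\Big)^{2/q}\\
&\le\rho_q(w_1)\Big(\sum_y\big(\E\,w_2F_y^2\big)^{q/2}\Big)^{2/q}
\le\rho_q(w_1)\rho_q(w_2)\|\widehat F\|_q^2.
\end{align*}

\subsection{The proof of Proposition~\ref{pro:expand}}
Fix $\ell$, write $\rho=\rho_q(B)$, and let $N$ be as in (\ref{eq:N}). In this
subsection matrices have $j\le\ell$ rows.

We first decompose the set on which $P$ is known to be nonpositive. For a
subspace $V\le\F_2^j$ let
\[
g_V(X)=\prod_{u\in V\setminus\{0\}}\big(1-1_B(uX)\big),\qquad
\psi_V(X)=\sum_{\mathcal U}(-1)^{|\mathcal U|}\prod_{u\in\mathcal U}1_B(uX),
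\]
where $\mathcal U$ runs over the sets of nonzero vectors whose span is $V$.
Both functions depend only on the words $uX$, $u\in V$, and $\psi_{\{0\}}=1$.
Expanding the product gives
\begin{equation}\label{eq:expand}
g_V=\sum_{U\le V}\psi_U.
\end{equation}

\begin{lemma}\label{lem:psi}
Let $\dim V=r\ge1$, and let $G$ depend only on the words $uX$, $u\in V$. Then
\[
\E\,\psi_V^2G^2\le2^{3r^2}\rho^r\,\|\widehat G\|_q^2.
\]
\end{lemma}

\begin{proof}
The M\"obius function of the lattice of subspaces equals $(-1)^k2^{k(k-1)/2}$ on
a pair $U\le V$ with $\dim V/U=k$ (see \cite[Section 3.10]{stanley}). Inverting
(\ref{eq:expand}) and using the Gaussian binomial theorem,
\[
|\psi_V|\le\sum_{k=0}^r\binom rk_{\!2}2^{k(k-1)/2}=\prod_{i=0}^{r-1}(1+2^i)\le2^{r^2}.
\]
By definition, $\psi_V(X)$ vanishes unless $V$ has a basis $v_1,\dots,v_r$ with
all $v_aX\in B$. Therefore
\[
\psi_V(X)^2\le2^{2r^2}\sum_{(v_1,\dots,v_r)}\ \prod_{a=1}^r1_B(v_aX),
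\]
where the sum is over at most $2^{r^2}$ ordered bases of $V$. For each basis,
view $G$ as a function of $(v_1X,\dots,v_rX)$. This only relabels its Fourier
coefficients. By (\ref{eq:tensor}),
$\E\,G^2\prod_a1_B(v_aX)\le\rho^r\|\widehat G\|_q^2$.
\end{proof}

The next lemma is the main step. It bounds the contribution of a subspace along
which $\lambda$ does not grow.

\begin{lemma}\label{lem:step}
Let $K=\widehat P\ge0$, let $\dim V=r\ge1$, and suppose that
$\lambda(K_V)\le N^r\lambda(K)$. Let $F$ be a function with $Q=\widehat F\ge0$
and $\|Q\|_p=1$. Then
\[
|\E\,PF^2\psi_V|\le4(rn+1)^2\,2^{3r^2/2}\,\big(\rho N^{2-p}\big)^{r/2}\,\lambda(K).
\]
\end{lemma}

\begin{proof}
For a function $T$ on $\F_2^{j\times n}$ and $1\le s\le\infty$, define the mixed
norm
\[
\|T\|_{p,s}=\Big(\sum_c\big\|T|_c\big\|_s^p\Big)^{1/p},
\]
where $c$ runs over the cosets of $\Gamma_V$. For $Y\in c$ we have
$\sum_{Y'\in c'}K(Y+Y')=K_V(c+c')$. Hence $|K(T_1,T_2)|\le K_V(a,b)$, with
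$a(c)=\|T_1|_c\|_1$ and $b(c)=\|T_2|_c\|_\infty$. Applying (\ref{eq:bilinear}) to
$K_V$, and using the hypothesis, we get
\begin{equation}\label{eq:mixed}
|K(T_1,T_2)|\le2N^r\lambda(K)\,\|T_1\|_{p,1}\|T_2\|_{p,\infty}.
\end{equation}

In each coset, list the values of $Q$ in nonincreasing order. For
$0\le k\le rn$, let $Q_k$ agree with $Q$ at the places whose position in the list
is in $[2^k,2^{k+1})$, and vanish elsewhere. Then $Q=\sum_kQ_k$. On a coset $c$
the function $Q_k$ has at most $2^k$ nonzero values, each at most
$2^{-k/p}\|Q|_c\|_p$. Consequently
\begin{equation}\label{eq:layers}
\|Q_k\|_{p,s}\le2^{k(1/s-1/p)}\qquad\mbox{for all }s\ge1.
\end{equation}
Let $F_k$ be the function with Fourier transform $Q_k$. It suffices to bound
each of the $(rn+1)^2$ terms $\E\,PF_iF_k\psi_V$. By symmetry we may assume
$i\le k$.

Let $T$ be the Fourier transform of $\psi_VF_k$. By (\ref{eq:form}), the term
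equals $K(Q_i,T)$. The part of $F_k$ with frequencies in a coset
$c=Y_c+\Gamma_V$ has the form $W_{Y_c}G_c$, where $G_c$ depends only on the words
$uX$, $u\in V$. Multiplication by $\psi_V$ keeps these frequencies in $c$. So
$\|T|_c\|_2^2=\E\,\psi_V^2G_c^2$, and Lemma~\ref{lem:psi} together with
(\ref{eq:layers}) gives
\begin{equation}\label{eq:T}
\|T\|_{p,2}\le2^{3r^2/2}\rho^{r/2}\,\|Q_k\|_{p,q}
\le2^{3r^2/2}\rho^{r/2}\,2^{k(1/q-1/p)}.
\end{equation}

For $\tau>0$ write $T=T'+T''$, where $T'$ retains, in each coset $c$, the values
of absolute value greater than $\tau\|T|_c\|_2$. Such a value $t$ satisfies
$|t|^p\le t^2(\tau\|T|_c\|_2)^{p-2}$. Therefore
\[
\|T'\|_p\le\tau^{1-2/p}\,\|T\|_{p,2},\qquad
\|T''\|_{p,\infty}\le\tau\,\|T\|_{p,2}.
\]
We apply (\ref{eq:bilinear}) to the pair $(Q_i,T')$, and (\ref{eq:mixed}) to the
pair $(Q_i,T'')$. Since $\|Q_i\|_p\le1$ and
$\|Q_i\|_{p,1}\le2^{i(1-1/p)}\le2^{k(1-1/p)}$, we obtain
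\[
|K(Q_i,T)|\le2\lambda(K)\,\|T\|_{p,2}\,\big(\tau^{1-2/p}+Z\tau\big),
\qquad Z=N^r2^{k(1-1/p)}.
\]
Take $\tau=Z^{-p/2}$, so that both summands equal $Z^{1-p/2}$. By (\ref{eq:T}),
\[
|K(Q_i,T)|\le4\lambda(K)\,2^{3r^2/2}\big(\rho N^{2-p}\big)^{r/2}\cdot
2^{k[(1/q-1/p)+(1-1/p)(1-p/2)]}.
\]
The last exponent is zero by (\ref{eq:q}). Summing over $i$ and $k$ proves the
lemma.
\end{proof}

We can now prove the proposition. We show by induction on $0\le j\le\ell$ that
$P(0)\ge N^j\lambda(\widehat P)$ for every function $P$ on $\F_2^{j\times n}$ which
has $\widehat P\ge0$ and is nonpositive on nonzero $B$-free matrices. For $j=0$ the
group is trivial and $\lambda(\widehat P)=P(0)$.

Let $j\ge1$ and $K=\widehat P$. We may assume $K\ne0$, and then $\lambda(K)>0$.
We claim that some nonzero subspace $V\le\F_2^j$ satisfies
\begin{equation}\label{eq:gain}
\lambda(K_V)>N^{\dim V}\lambda(K).
\end{equation}
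Suppose not. Let $Q\ge0$ with $\|Q\|_p=1$ attain $\lambda(K)$, and let
$\widehat F=Q$. By (\ref{eq:form}), $\E PF^2=\lambda(K)$. Since $0\in B$, every
$X$ with $g_{\F_2^j}(X)=1$ is nonzero and $B$-free. Thus
$\E\,PF^2g_{\F_2^j}\le0$, and (\ref{eq:expand}) gives
\[
\lambda(K)\le\sum_{V\ne\{0\}}|\E\,PF^2\psi_V|.
\]
Lemma~\ref{lem:step} applies to every term. There are at most $2^{r\ell}$
subspaces of dimension $r$, and $2^{r\ell+3r^2/2}\le(32^\ell)^{r/2}$ because
$r\le\ell$. Also $rn+1\le(2n)^r$, and $32^\ell\rho N^{2-p}=(8n)^{-4}$ by the
choice of $N$. Dividing by $\lambda(K)$, we get
\[
1\le\sum_{r\ge1}4\,(2n)^{2r}(8n)^{-2r}=\frac4{15},
\]
a contradiction. This proves the claim.

Take $V$ as in (\ref{eq:gain}), of dimension $r$, and restrict $P$ to the
matrices with $uX=0$ for all $u\in V$. By Subsection~\ref{subsec:fourier}, the
restriction satisfies the hypotheses with $j-r$ rows, and its Fourier transform
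is $K_V$. By induction,
\[
P(0)\ge N^{j-r}\lambda(K_V)\ge N^j\lambda(K).
\]
The case $j=\ell$ is the proposition. \qed

\subsection{The proof of Proposition~\ref{pro:main}}
The program $\LP_\ell(B)$ is feasible, as the characteristic function of $\{0\}$
shows. It is bounded, since $\widehat f\ge0$ implies $|f|\le f(0)=1$. By linear
programming duality, its value is the minimum of $P(0)$ over the functions $P$
such that
\[
\widehat P\ge0,\qquad\widehat P(0)\ge1,\qquad
P(X)\le0\ \mbox{ for all nonzero $B$-free $X$}.
\]
Taking $Q=1_{\{0\}}$ in the definition of $\lambda$ shows that
$\lambda(\widehat P)\ge\widehat P(0)\ge1$. Proposition~\ref{pro:expand} now gives
$P(0)\ge N^\ell$. \qed

\subsection{The proof of Lemma~\ref{lem:ball}}
Let $\e=1-2\delta$, and let $w(x)=1+\e(-1)^x$ on $\F_2$. For $F=a+b(-1)^x$ we
have $\E\,wF^2=a^2+2\e ab+b^2$. The ratio of this to $(|a|^q+|b|^q)^{2/q}$ is
homogeneous, is symmetric in $a$ and $b$, and does not decrease when $a,b$ are
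replaced by their absolute values. Hence $\rho_q(w)=C_q(\e)$, and
(\ref{eq:tensor}) gives $\rho_q(w^{\otimes n})\le C_q(\e)^n$.

For $x\in B_\delta$,
\[
w^{\otimes n}(x)=(1+\e)^{n-|x|}(1-\e)^{|x|}
\ge\big((2-2\delta)^{1-\delta}(2\delta)^\delta\big)^n=2^{n(1-H(\delta))}.
\]
So $1_{B_\delta}\le2^{n(H(\delta)-1)}w^{\otimes n}$, and the lemma follows. \qed

\subsection{The proof of Theorem~\ref{thm:main}}
In both parts $\e=1-2\delta$, and we use Corollary~\ref{cor:rate} together with
Bernoulli's inequality
\begin{equation}\label{eq:bern}
(1+s^q)^{2/q}\ge1+\frac2q\,s^q.
\end{equation}

For part (i), fix $\delta$ and let $p$ decrease to $1$. Then $q$ decreases to
$1$, with $q-1=O(p-1)$. Put $\theta=(3+\e)/4<1$. We claim that, for $q$ close
enough to $1$,
\[
C_q(\e)\le1+2\,\theta^{1/(q-1)}.
\]
On the interval $1-\e\le s\le1$, the denominator in the definition of $C_q$
converges uniformly to $(1+s)^2$, which exceeds the numerator by at least
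$2(1-\e)^2$. So there the ratio is eventually less than $1$. For $s\le1-\e$ the
numerator is at most $1+(1+\e)s$. By (\ref{eq:bern}), the ratio can then exceed
$1$ only if $s^{q-1}<q(1+\e)/2$, and $q(1+\e)/2\le\theta$ for $q$ close to $1$.
For such $s$ the ratio is at most $1+2s\le1+2\theta^{1/(q-1)}$. This proves the
claim.

It follows that $\log C_q(\e)=o(p-1)$. On the other hand,
$1/(2-p)\ge1+(p-1)$ and $1-H(\delta)>0$. We can therefore fix $p>1$ for which
\[
\gamma=\frac{1-H(\delta)-\log C_q(\e)}{2-p}-\big(1-H(\delta)\big)>0.
\]
Let $c=(2-p)\gamma/20$. For $\ell\le cn$ and large $n$,
Corollary~\ref{cor:rate} gives
$R_\ell(n,\delta)\ge1-H(\delta)+\gamma/2\ge1-H(\delta)+c$.

For part (ii), let $L=\ln(1/\e)$ and choose $p=2-\beta$ with $\beta=\sqrt{6/L}$.
We take $\e$ small enough that $\beta<1$ and $\ln L\le L/4$. By (\ref{eq:q}),
\[
\alpha:=2-q=\frac{2\beta^2}{2-\beta+\beta^2}\ge\beta^2=\frac6L.
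\]
For $0<s\le1$ we have $s^q\ge s^2(1+\alpha\ln(1/s))$, and also
$2/q\ge1+\alpha/2$. By (\ref{eq:bern}), the numerator in the definition of $C_q$
exceeds the denominator by at most
\[
2\e s-\alpha s^2\Big(\frac12+\ln\frac1s\Big).
\]
This is nonpositive for $s\ge4\e/\alpha$. For smaller $s$ we have $s\le\e L$, so
$\ln(1/s)\ge3L/4$, and the expression is at most $2\e s-9s^2/2\le2\e^2/9$. The
denominator is at least $1$, and hence $C_q(\e)\le1+2\e^2/9$.

Pinsker's inequality gives $1-H(\delta)\ge\e^2/(2\ln2)$. Therefore
\[
1-H(\delta)-\log C_q(\e)\ge\frac{5\e^2}{18\ln2}\ge0.4\,\e^2.
\]
For $\ell\le\e^2n/100$ and large $n$ we have $(5\ell+4\log(8n))/n\le0.1\,\e^2$.
By Corollary~\ref{cor:rate},
\[
R_\ell(n,\delta)\ge\frac{0.3\,\e^2}{\beta}=\frac{0.3}{\sqrt6}\,\e^2\sqrt L
\ge\frac1{10}\,\e^2\sqrt{\ln(1/\e)},
\]
as required. \qed

\end{document}
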